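# Parameterized Dynamic Cluster Editing: Short Proofs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dynamic Cluster Editing asks whether at most $k$ edge modifications turn a graph into a cluster graph within distance $d$ of a given cluster graph. Luo, Molter, Nichterlein, and Niedermeier showed, for two distance measures, that this problem is W[1]-hard for $k$ and for $d$, but has a polynomial kernel for $k+d$. We give simpler proofs of this result and of their accompanying theorems on the deletion and completion variants. Attaching a leaf to every vertex of a Clique instance yields all four hardness results for $d$. Both hardness results for $k$ follow from the equality case of one quadratic inequality. Two vertex deletion rules yield all six kernels, in quadratic instead of cubic time.

## 1 Introduction

In Cluster Editing, one inserts and deletes few edges to obtain a *cluster graph*, a graph whose connected components are cliques. Luo et al. [9] proposed a dynamic version, in which the outcome must also resemble a clustering that is already in use. They classified its parameterized complexity in four theorems. This paper proves all four with less machinery.

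**Mathematical model.** For graphs on a common vertex set, we apply $\subseteq$, $\cap$, $\cup$, and the symmetric difference $\oplus$ to the edge sets. We write $|G|$ for the number of edges of $G$.

> **Dynamic Cluster Editing**
>
> **Input:** A graph $G$ and a cluster graph $G_c$ on a vertex set $V$, and integers $k,d\ge 0$.
>
> **Question:** Does some cluster graph $G'$ on $V$ satisfy $|G\oplus G'|\le k$ and $\operatorname{dist}(G',G_c)\le d$?

The distance is either matching-based or edge-based. One may allow all modifications, only deletions, or only insertions. This gives six variants.

**Related work.** The closest work is [9], and we reuse several of its ideas:

- tight instances (Observation 2);
- the source problems and the balancing argument of Section 3.1;
- pendant edges as the target clustering (Lemma 3);
- the shape of the gadgets in Lemmas 2 and 6;
- Reduction Rule 1;
- the knapsack step of Section 4.2.

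No result of [9] is assumed. Describing the matching-based distance by vertex covers goes back to Gusfield [7]. Shrinking classes of twins is a standard technique for static Cluster Editing [6, 10], as is branching on induced paths [5]. Related models include multi-layer and temporal Cluster Editing [1] and parameterized local search for Cluster Editing [4].

**Our results.** Table 1 shows the classification. Theorems 1–4 are numbered as in the arXiv version of [9].

| Distance | Operation | $k+d$ (Thm. 3) | $k$ | $d$ | $G$ a cluster graph |
|---|---|---|---|---|---|
| Matching | Editing | PK | W[1]-h (Lem. 5) | W[1]-h (Lem. 3) | NP-c (Lem. 5) |
| Matching | Deletion | PK | – | W[1]-h (Lem. 3) | NP-c (Lem. 2) |
| Matching | Completion | PK | – | FPT (Lem. 10) | NP-c (Lem. 1) |
| Edge | Editing | PK | W[1]-h (Lem. 6) | W[1]-h (Lem. 3) | NP-c (Lem. 6) |
| Edge | Deletion | PK | FPT (Lem. 9) | W[1]-h (Lem. 3) | NP-c (Lem. 1) |
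| Edge | Completion | PK | – | FPT (Lem. 10) | NP-c (Lem. 1) |

*Table 1: The results of [9] and where they are proved here. PK means polynomial kernel. A dash marks a case left open in [9].*

The proofs are simpler in the following respects.

- **Hardness for $d$.** The four cases are derived in [9] from four constructions, starting from three versions of Clique. We use one construction, which only attaches leaves.
- **Hardness for $k$.** The matching-based reduction in [9] has seven kinds of clusters and five size scales. Ours has three kinds and no hierarchy of sizes. In the edge-based reduction, one congruence replaces a term-by-term analysis of the budget. Both reductions end with the same inequality.
- **Kernels.** Seven rules, four of which have two versions, become two rules and a size test. We never modify an edge or count induced paths.
- **Completion.** One reduction and one algorithm serve both distances. The structure theory of "standard solutions" in [9] is not needed.

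Some lemmas in [9] record details beyond the four theorems, such as explicit running times for the single-parameter algorithms. We do not aim to reproduce those.

**Organization of the paper.** Section 2 fixes notation. Section 3 contains the reductions, Section 4 the kernels and algorithms, and Section 5 closing remarks.

## 2 Preliminaries and Problem Variants

**Graph-theoretic concepts and notation.** Graphs are finite and simple. The *clusters* of a cluster graph are the vertex sets of its components. We call the clusters of $G_c$ *colors*, so specifying $G_c$ amounts to coloring $V$. The edges of $G\oplus G'$ are the *edits* of $G'$.

**Distance measures for cluster graphs.** The *edge-based distance* is $d_E(G',G_c)=|G'\oplus G_c|$.

Given a matching between the clusters of $G'$ and the colors, a vertex is *counted* if its cluster is matched to its color. The *matching-based distance* $d_M(G',G_c)$ is the least number of uncounted vertices over all matchings. It is computable in polynomial time by weighted bipartite matching.

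**Observation 1** (cf. [7]). *The distance $d_M(G',G_c)$ is the size of a minimum vertex cover of $G'\oplus G_c$. In particular, $d_M\le d_E$.*

*Proof.* Two counted vertices share a cluster if and only if they share a color. So the uncounted vertices form a vertex cover.

Conversely, if $X$ is a vertex cover, then $G'-X=G_c-X$. For each cluster of this graph, pair the cluster of $G'$ containing it with the color containing it. These pairs form a matching that counts all of $V\setminus X$. ∎

An edge-based instance is *tight* if $k+d=|G\oplus G_c|$.

**Observation 2** (cf. [9]). *In a tight instance, $G'$ meets both bounds if and only if it has exactly $k$ edits and $G\cap G_c\subseteq G'\subseteq G\cup G_c$.*

*Proof.* The sum $|G\oplus G'|+|G'\oplus G_c|$ equals $|G\oplus G_c|$ plus twice the number of edits outside $G\oplus G_c$. ∎

**Problem names and definitions.** As in [9], *DC Editing* is the unrestricted problem, *DC Deletion* requires $G'\subseteq G$, and *DC Completion* requires $G'\supseteq G$. We append *(Matching Dist)* or *(Edge Dist)* to name the distance. A *solution* is a cluster graph $G'$ meeting all requirements of the variant. All six variants are in NP.

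**Parameterized complexity.** We use standard terminology [2] and three classical hardness results.

- *Clique* asks whether a graph has $\ell$ pairwise adjacent vertices. It is NP-hard [8] and W[1]-hard for $\ell$ [2].
- *3-Partition* asks whether positive integers $a_1,\dots,a_{3q}$, with sum $qB$ and $B/4<a_i<B/2$, can be divided into $q$ groups of sum $B$. It is NP-hard even with unary input [3].
- *Exact Cover by 3-Sets* asks whether $q$ members of a given family of triples cover a ground set of size $3q$. It is NP-hard [3].

## 3 Intractability Results

**Theorem 1.** *Each of the six variants is NP-complete, even when $G$ is a cluster graph.*

**Theorem 2.** *For either distance, DC Editing is W[1]-hard for $k$, and both DC Editing and DC Deletion are W[1]-hard for $d$.*

Theorem 1 follows from Lemmas 1, 2, 5, and 6. Theorem 2 follows from Lemmas 3, 5, and 6. Every construction takes polynomial time.

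### 3.1 Polynomial-time many-one reductions

**Lemma 1.** *Both completion variants and DC Deletion (Edge Dist) are NP-hard when $G$ is a cluster graph.*

*Proof.* Take a unary 3-Partition instance with $q\ge2$, and let $L=q^2B$. The graph $G$ consists of an *item clique* of size $La_i$ for each $i$, and of $q$ isolated vertices called *anchors*. Set

$$k=q\binom{LB+1}{2}-|G|=LqB+L^2\cdot\frac{qB^2-\sum_i a_i^2}{2}.$$

The fraction is nonnegative. It is an integer because $qB^2\equiv qB\equiv\sum_i a_i^2 \pmod 2$.

Given a 3-partition, merging each group with its own anchor takes exactly $k$ insertions. Call the resulting graph *balanced*.

Conversely, let $G'\supseteq G$ be a cluster graph with at most $q$ clusters and at most $k$ edits. We have $|V|=q(LB+1)$, so by strict convexity of $\binom x2$ it has $q$ clusters of size $LB+1$. The numbers $a_i$ in each cluster sum to at most $B$, and hence to exactly $B$.

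It therefore suffices to choose $G_c$ and $d$ so that balanced graphs are solutions and every solution has at most $q$ clusters.

*Matching-based distance.* Use $q$ colors, with one anchor and a $1/q$ fraction of each item clique in each color. Set $d=|V|-(LB+q)$. In a balanced graph, matching each cluster to the color of its anchor counts $LB+q$ vertices.

In any cluster graph $G'\supseteq G$, at most a $1/q$ fraction of each item clique is counted. To reach $LB+q$, every item clique and every anchor must contribute. Then every cluster is matched, so there are at most $q$ clusters.

*Edge-based distance.* Let $G_c$ be complete and let $d=|G\oplus G_c|-k\ge0$. By Observation 2, the solutions are the cluster graphs $G'\supseteq G$ with exactly $k$ edits. These include the balanced graphs.

In a solution, the number of insertions touching item cliques is a multiple of $L$, and so is $k$. Since $\binom q2<L$, no two anchors are joined. Let $\beta\le qB<L$ be the sum of the $a_i$ whose cliques are joined to an anchor. Then $L\beta\equiv k\equiv LqB\pmod{L^2}$, so $\beta=qB$. Thus every cluster contains an anchor.

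Finally, by Observation 2 the deletion instance $(G_c,G,d,k)$ has the same solutions as this completion instance. ∎

**Lemma 2.** *DC Deletion (Matching Dist) is NP-hard when $G$ is a cluster graph.*

*Proof.* Take an instance of Exact Cover by 3-Sets with $m\ge q$ triples. For each triple, $G$ has a cluster of four vertices. Three are colored by the elements of the triple, and the fourth has a private color. Set $k=6q$ and $d=|V|-(m+3q)$.

($\Rightarrow$) Split the $q$ cliques of an exact cover into singletons. One vertex of each of the $m+3q$ colors can now be counted.

($\Leftarrow$) No cluster of a solution repeats a color. So counted vertices have distinct colors and lie in distinct clusters. Hence every color has a counted vertex, and there are at least $m+3q$ clusters.

Cutting a four-vertex clique into $j+1$ pieces costs at least $0,3,5,6$ deletions for $j=0,1,2,3$. This is at least $2j$, with equality only for $j\in\{0,3\}$. The values $j$ sum to at least $3q$, so exactly $q$ cliques are split into singletons and the others stay intact.

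In an intact clique the private vertex is counted, and therefore no other vertex is. So the $q$ split cliques contain all $3q$ element colors. ∎

### 3.2 Parameterized reductions

Throughout this subsection, $(G_0,\ell)$ is a Clique instance with $n$ vertices and $m$ edges. By adding universal vertices and raising $\ell$, we may assume that $\ell\ge5$ is odd. We may assume $m\ge\binom\ell2$, since otherwise the answer is no. By adding isolated vertices, we ensure $n\ge\ell^3$.

We begin with all four results for the distance parameter.

**Lemma 3.** *For either distance, DC Editing and DC Deletion are W[1]-hard for $d$.*

*Proof.* Obtain $G$ from $G_0$ by attaching a leaf $v'$ to every vertex $v$. Let $G_c$ consist of the edges $vv'$. Set

$$k=m+\ell-\binom\ell2,\qquad d=\begin{cases}\ell&\text{for } d_M,\\ \ell+\binom\ell2&\text{for } d_E.\end{cases}$$

($\Rightarrow$) Given an $\ell$-clique $K$, keep only the edges inside $K$ and the edges $vv'$ with $v\notin K$. This takes $k$ deletions. The graph $G'\oplus G_c$ has $\ell+\binom\ell2$ edges, and $K$ covers them.

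($\Leftarrow$) Let $G'$ be a solution, with insertions allowed. Let $Y=\{v\in V(G_0): vv'\notin E(G')\}$ and $y=|Y|$. Let $s$ be the number of edges of $G_0[Y]$ present in $G'$.

Each of the other $m-s$ edges $uv$ of $G_0$ forces an edit of its own. Either it is deleted, or it is kept and has an endpoint $v\notin Y$, in which case $uv'$ is inserted. Adding the $y$ deleted pendant edges gives $m-s+y\le k$, that is,

$$s-y\ \ge\ \binom\ell2-\ell. \tag{1}$$

The graph $G'\oplus G_c$ contains $y$ disjoint pendant edges and $s$ further edges. For $d_M$, Observation 1 gives $y\le\ell$. For $d_E$, we get $s+y\le\binom\ell2+\ell$, and subtracting (1) again gives $y\le\ell$.

Now $s\le\binom y2$, and on $\{0,\dots,\ell\}$ the function $\binom y2-y$ has its unique maximum at $y=\ell$. So (1) forces $y=\ell$ and $s=\binom\ell2$. Thus $Y$ is an $\ell$-clique. ∎

For the budget parameter, put $r=\ell-1$ and $h=r/2$. A *half-edge at $v$* is a pair $(v,e)$ with $v\in e\in E(G_0)$.

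For a set $A$ of half-edges, let $U$ and $S$ be the sets of vertices and edges occurring in $A$. Let $b_v$ be the number of members of $A$ at $v$. Define

$$\varphi(A)=|S|+\sum_{v\in U}\binom{b_v}{2}.$$

This is the cost of cutting each edge of $S$ into its two halves and regrouping the members of $A$ by vertex.

Call $A$ *regular* if it is the set of all half-edges of an $r$-regular subgraph of $G_0$. In that case $|A|=r|U|$. The regular sets with $|U|=\ell$ correspond exactly to the $\ell$-cliques.

**Lemma 4.** *We have $\varphi(A)\ge r\,(|A|-h|U|)$, with equality if and only if $A$ is regular.*

*Proof.* Using $|S|\ge|A|/2=\sum_{v\in U} b_v/2$ and then $(b_v-r)^2\ge0$, we get

$$\varphi(A)\ \ge\ \sum_{v\in U}\frac{b_v^2}{2}\ \ge\ \sum_{v\in U}r(b_v-h).$$

The first step is tight exactly when $A$ contains both halves of every edge in $S$. The second is tight exactly when all $b_v$ equal $r$. ∎

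**Lemma 5.** *DC Editing (Matching Dist) is NP-hard and W[1]-hard for $k$, even when $G$ is a cluster graph.*

*Proof.* The colors are indexed by $V(G_0)$. For each edge $e=uv$, the graph $G$ has the two-vertex cluster $\{(u,e),(v,e)\}$, where a half-edge at $v$ has color $v$. In addition, $G$ has $n$ *filler* clusters, each with $h$ vertices of every color. Set

$$k=rh\ell,\qquad d=|V|-hn-h\ell .$$

($\Rightarrow$) Let $A$ be the set of half-edges of an $\ell$-clique. Regroup $A$ by color, which takes $\varphi(A)=k$ edits. Match the $\ell$ new clusters, each of size $2h$, to their colors. Match the other colors to fillers. This counts $hn+h\ell$ vertices.

($\Leftarrow$) Splitting or extending a filler takes at least $hn-1>k$ edits. So every filler is a cluster of the solution.

Fix an optimal matching. Let $U$ be the set of colors with more than $h$ counted vertices, and let $A$ be the set of counted vertices with these colors. Then $A$ consists of half-edges. At most $|A|+h(n-|U|)$ vertices are counted, so $|A|-h|U|\ge h\ell$.

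We claim that there are at least $\varphi(A)$ edits. All pairs of equal color in $A$ are inserted, which accounts for $\sum_{v\in U}\binom{b_v}2$ edits. Next take $e=uv\in S$, say with $(v,e)\in A$. Either $(u,e)$ is separated from $(v,e)$, or it is joined to another member of $A$ at $v$, which exists because $b_v>h\ge1$. In both cases a pair with colors $u$ and $v$ is edited. This gives $|S|$ further distinct edits.

By Lemma 4,

$$k\ \ge\ \varphi(A)\ \ge\ r(|A|-h|U|)\ \ge\ rh\ell=k.$$

So $A$ is regular and $h|U|=|A|-h|U|=h\ell$. Thus $U$ is an $\ell$-clique. ∎

For the edge-based distance, we charge for the term $rh|U|$ explicitly and use a congruence to make $A$ large.

**Lemma 6.** *DC Editing (Edge Dist) is NP-hard and W[1]-hard for $k$, even when $G$ is a cluster graph.*

*Proof.* Let $L=\ell^2$. For each half-edge, create a *block* of $L$ vertices. For each vertex of $G_0$, create one *hub* vertex and a *tail* of $rhL^2$ vertices.

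- In $G$, the two blocks of each edge form a cluster, and each hub forms a cluster with its tail.
- In $G_c$, each tail is a cluster, and the hub of $v$ forms a cluster with all blocks at $v$.

Set $k=\ell r(L+rL^2)$ and $d=|G\oplus G_c|-k$, so the instance is tight. There are $nrhL^2\ge k$ hub–tail edges, so $d\ge0$.

For a set $A$ of half-edges, let $F(A)$ be the set of edits that

- separate the hubs of $U$ from their tails,
- separate the two blocks of each edge in $S$, and
- turn the hub of each $v\in U$ and the blocks of $A$ at $v$ into a clique.

All these edits lie in $G\oplus G_c$. By Lemma 4,

$$|F(A)|=L|A|+L^2\bigl(rh|U|+\varphi(A)\bigr)\ \ge\ |A|\,(L+rL^2), \tag{2}$$

with equality if and only if $A$ is regular.

($\Rightarrow$) If $A$ is the set of half-edges of an $\ell$-clique, then $F(A)$ has size $k$ and produces a cluster graph. By Observation 2, this is a solution.

($\Leftarrow$) By Observation 2, a solution $G'$ has exactly $k$ edits and satisfies $G\cap G_c\subseteq G'\subseteq G\cup G_c$. The first inclusion shows that no block or tail is split. Hence edits come in whole groups: block–block groups of size $L^2$, hub–tail groups of size $rhL^2$, and hub–block groups of size $L$.

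Let $A$ be the set of half-edges whose blocks are joined to their hubs. Then $L|A|\equiv k\equiv L\ell r\pmod{L^2}$. Since $\ell r<L$, we obtain $|A|\ge\ell r$.

Let $(v,e)\in A$. The cluster containing its block and the hub of $v$ is a clique of $G\cup G_c$. So it contains neither the tail of $v$ nor the other block of $e$. Hence $G'$ makes all edits in $F(A)$, and (2) gives

$$k\ \ge\ |F(A)|\ \ge\ |A|\,(L+rL^2)\ \ge\ k.$$

So $A$ is regular with $|A|=\ell r$. Thus $U$ is an $\ell$-clique. ∎

## 4 Fixed-Parameter Tractability Results

### 4.1 Polynomial kernels for the combined parameter $k+d$

**Theorem 3.** *The three matching-based variants have kernels with $O(k^2+d^2)$ vertices. The three edge-based variants have kernels with $O(k^2+kd)$ vertices. Each kernel is computable in $O(|V|^2)$ time.*

Call two vertices *twins* if they have the same color and the same closed neighborhood in $G$. Exchanging two twins is an automorphism of both $G$ and $G_c$. Put

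$$t=\begin{cases}2k+d+1&\text{for } d_M,\\ 2k+1&\text{for } d_E.\end{cases}$$

**Reduction Rule 1.** If a color is a clique and a connected component of $G$, delete its vertices.

**Reduction Rule 2.** If a class of twins has more than $t$ vertices, delete one vertex $v$ of the class. For $d_E$, also decrease $d$ by the degree $\delta$ that $v$ had in $G\oplus G_c$, and answer NO if $d$ becomes negative.

**Lemma 7.** *Both rules are correct for all six variants.*

*Proof.* Deleting vertices from a solution leaves a cluster graph, creates no new edits, and increases neither distance (Observation 1). This proves the forward direction for Rule 1, and for Rule 2 with $d_M$. Conversely, a color deleted by Rule 1 can be put back as a cluster at no cost.

For Rule 2, call a vertex *quiet* in a solution $G'$ if it lies on no edit. For $d_M$, also require it to lie outside a fixed minimum vertex cover $X$ of $G'\oplus G_c$. Any $t$ vertices include a quiet one.

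For the forward direction with $d_E$, we may exchange twins so that $v$ is quiet. Then $v$ has degree $\delta$ in $G'\oplus G_c$, and deleting it lowers the distance by $\delta$.

For the backward direction, take a solution of the reduced instance and add $v$ to the cluster of a quiet twin $u$. Now $u$ and $v$ have equal closed neighborhoods in each of $G$, $G_c$, and $G'$. They therefore have the same neighbors in $G\oplus G'$, and also in $G'\oplus G_c$. So $v$ lies on no edit. For $d_E$, the distance grows by exactly $\delta$. For $d_M$, the set $X$ remains a vertex cover, since it contains all neighbors of $u$ in $G'\oplus G_c$. ∎

**Lemma 8.** *A yes-instance to which neither rule applies has at most $(2k+d)(2t+1)$ vertices.*

*Proof.* Let $G'$ be a solution. Let $Z$ consist of the endpoints of its edits and a minimum vertex cover of $G'\oplus G_c$. By Observation 1, $|Z|\le 2k+d$ for either distance.

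Consider a cluster $T$ of $G'-Z=G_c-Z$. Let $C$ be the cluster of $G'$ containing $T$, and let $D$ be the color containing $T$. Then $T=C\setminus Z=D\setminus Z$.

No edit touches $T$, so each of its vertices has closed neighborhood $C$ in $G$. These vertices are therefore twins, and $|T|\le t$.

Moreover, $C\cup D$ contains a vertex of $Z$, since otherwise $C=D=T$ and Rule 1 applies. Charge $T$ to such a vertex. Each vertex of $Z$ is charged at most twice, once through its cluster and once through its color. Hence $|V|\le|Z|+2|Z|t$. ∎

*Proof of Theorem 3.* For $d_E$ and $k=0$, decide the instance by testing $G'=G$. Otherwise, apply Rule 2 exhaustively and then Rule 1 exhaustively, and answer NO if the bound of Lemma 8 is exceeded. That bound is $(2k+d)(4k+2d+3)$ for $d_M$ and $(2k+d)(4k+3)$ for $d_E$.

Neither rule changes $t$ or the twin relation on the remaining vertices. Indeed, Rule 1 removes a whole component, and a vertex removed by Rule 2 leaves a twin that belongs to the same closed neighborhoods. So neither rule applies at the end, and the twin classes need to be computed only once.

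Radix sorting the vertices by color and closed neighborhood finds the classes in $O(|V|^2)$ time. All further work takes $O(|V|)$ time per vertex. ∎

### 4.2 Fixed-parameter tractable cases for single parameters

**Theorem 4.** *DC Deletion (Edge Dist) is fixed-parameter tractable for $k$. Both completion variants are fixed-parameter tractable for $d$.*

As in [9], both algorithms divide $V$ into independent parts and list possible pairs (number of edits, distance) for each part. One pair must then be chosen from each list so that the sum is at most $(k,d)$ in both coordinates.

To decide whether this is possible, scan the lists and store all reachable sums within these bounds. We may assume $k,d\le|V|^2$, so this *knapsack step* takes time polynomial in $|V|$ and the total length of the lists.

**Lemma 9.** *DC Deletion (Edge Dist) is solvable in $2^{O(k\log k)}|V|^{O(1)}$ time.*

*Proof.* While $G$ has an induced three-vertex path, branch on which of its two edges to delete and decrease $k$. Discard branches with negative budget. This leaves at most $2^k$ instances in which $G$ is a cluster graph.

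In each of them, take the clusters of $G$ as the parts. Edges of $G_c$ between parts are missing from every solution, so subtract their number from $d$. A part with more than $k+1$ vertices cannot be split, so its list has one entry. For every other part, try all of its at most $(k+1)^{k+1}$ partitions. Finish with the knapsack step. ∎

**Lemma 10.** *For either distance, DC Completion is solvable in $2^{O(d\log d)}|V|^{O(1)}$ time.*

*Proof.* If $d=0$, test $G'=G_c$. Otherwise, complete every component of $G$ to a clique and subtract these forced insertions from $k$.

Take the components of $G\cup G_c$ as the parts. Removing all edges between parts from a solution leaves a solution. Without such edges, the number of edits and both distances are additive over the parts, by Observation 1.

Now restrict all graphs to one part. Since $d_M\le d_E$, it suffices to enumerate the cluster graphs $G'\supseteq G$ with $d_M(G',G_c)\le d$, up to common automorphisms of $G$ and $G_c$. Consider such a graph, and let $X$ be a minimum vertex cover of $G'\oplus G_c$. Then $|X|\le d$.

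*There are few colors.* Call a cluster of $G$ *mixed* if it has more than one color. A mixed cluster meets $X$, and its vertices outside $X$ all have the same color. So there are at most $d$ mixed clusters, and at most $2d$ colors occur in them. As the part is connected, either it has one color or each of its colors occurs in a mixed cluster. Hence we may answer NO if the part has more than $d$ mixed clusters or more than $2d$ colors.

*There are few choices for $X$.* A *cell* is a nonempty intersection of a cluster of $G$ with a color. The vertices of a cell have identical neighborhoods in $G'\oplus G_c$. By minimality, $X$ contains all or none of them. So $X$ is a union of at most $d$ cells, each of size at most $d$.

Mark all cells of size at most $d$ in mixed clusters. For each color and each size $s\le d$, also mark $d$ unmixed clusters of that color and size, or all of them if there are fewer. This marks $O(d^4)$ vertices. Exchanging unmixed clusters of equal color and size is a common automorphism of $G$ and $G_c$. So we may assume that $X$ consists of marked vertices.

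*Enumeration.* We have $G'-X=G_c-X$. Thus $G'$ is determined by $X$ and by assigning each vertex of $X$ to one of the at most $2d$ clusters of $G_c-X$ or to one of $d$ new clusters. This gives $2^{O(d\log d)}$ candidates. List the pairs of those candidates that contain $G$, and finish with the knapsack step. ∎

Lemmas 9 and 10 prove Theorem 4.

## 5 Conclusion

The classification of Luo et al. follows from a few elementary arguments, most of which serve both distances at once. The vertex cover description of $d_M$ makes this possible for the kernels, the completion algorithm, and hardness for $d$. Lemma 4 does the same for hardness for $k$.

We have not addressed the three cases marked with a dash in Table 1. It would also be interesting to know whether the twin rule can be strengthened to give kernels with $O(k+d)$ vertices.
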